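\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hb}{\overline{\mathbf{H}}{}}
\newcommand{\Ht}{\widetilde{\mathbf{H}}}
\newcommand{\Hf}{\boldsymbol{\mathcal{H}}}
\newcommand{\Bf}{\boldsymbol{\mathcal{B}}}
\newcommand{\Pt}{\widetilde{\mathbf{P}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\If}{\mathcal{I}_{\mathrm{f}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\allowdisplaybreaks

\begin{document}

\title{Sharp Error Bounds for the Free Deterministic Equivalent of the MIMO Multiple Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
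\maketitle

\begin{abstract}
In this paper, the accuracy of the free deterministic equivalent of Lu, Gao and Xiao is determined for the multiple-input multiple-output (MIMO) multiple access channel (MAC) with distributed antenna sets and jointly correlated Rician links. Let $n$ be the smaller of the total numbers of transmit and receive antennas, $\epsilon\le1$ the signal-to-noise ratio of the strongest fading mode, and $q$ the largest integer such that $q$ antenna sets and $q$ users have at least $q$ antennas each. The error in the ergodic mutual information is shown to be at most $n\min\{\epsilon,q^{1/2}\epsilon^{3/2},(qn)^{1/2}\epsilon^2\}$ nats, with no assumption on the line-of-sight matrix or on the dimensions. Explicit channels attain this bound up to an absolute constant, for every such $\epsilon$ and every configuration with equally sized antenna sets and equally sized users. In the usual large-system regime with $N$ receive antennas, the worst-case total error therefore has the exact order $N^{-1/2}$ when the numbers of antenna sets and users are fixed, and $N^{-1/4}$ when they are unrestricted. The original analysis gave $o(N)$, and later general results give $O(1)$. In particular, the $O(1/N)$ rate known for Kronecker channels fails under joint correlation. Bounds for the Cauchy transform and for the sum-rate capacity are also derived.
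\end{abstract}

\section{Introduction}
\IEEEPARstart{L}{arge} multiple-input multiple-output (MIMO) systems are commonly evaluated and optimized through deterministic equivalents, which replace an average over the fading by the solution of a fixed point equation. In \cite{lu}, Lu \textit{et al.} obtained such an equivalent for a multiple access channel (MAC) in which $K$ multiple antenna user equipments (UEs) transmit to $L$ distributed antenna sets (ASs). Each link has a line-of-sight (LOS) component and jointly correlated fading \cite{weich}. The model contains those of Hachem \textit{et al.} \cite{hln} (with Gaussian entries) and Wen \textit{et al.} \cite{wen}. The approximation theorem of \cite{lu} states that the error in the ergodic mutual information is $o(N)$, where $N$ is the number of receive antennas. It assumes fixed $L$ and $K$, proportionally growing arrays and a bounded LOS matrix, and it leaves open how large the error really is.

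For Kronecker correlated Gaussian channels, the total error is $O(1/N)$. This was proved by the Gaussian method in \cite{hklnp} for Rayleigh fading, in \cite{dumont} for Rician fading, and by Zhang \textit{et al.} \cite{zhang} for the MAC with distributed ASs.

Less is known under joint correlation. A central limit theorem for a single Rician link was given in \cite{zsl}. For Gaussian matrices with a variance profile, Bigot and Male \cite{bm} bounded the bias of the resolvent by $O(1/N)$ for a general deterministic part, and by $O(N^{-3/2})$ for a diagonal one. Bandeira \textit{et al.} \cite[Theorem 2.8]{bbvh} compared the resolvent of an arbitrary Gaussian matrix with that of its free model. In the regime of \cite{lu} their bound is again $O(1/N)$, which yields a total error $O(1)$ in the mutual information.

The closest work is the recent paper of Zhuang \textit{et al.} \cite{zhuang} on Rayleigh channels whose normalized covariance is bounded above and below. For proportional dimensions, they obtained the error $O(\sqrt{\ell}/N)$, where $\ell$ is the dimension of the span of the blocks of the covariance matrix. For channels of our type that satisfy these hypotheses, and with equally sized ASs and UEs, this already gives the upper rate of Corollary~\ref{cor} below. It does not cover an LOS component. For the Rician model of \cite{lu}, we know of no earlier rate of decay for the total error, and of no earlier example in which the Kronecker rate fails.

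In this paper, we determine the worst-case error up to an absolute constant. The upper bound holds at every finite size. It allows an arbitrary LOS matrix, arbitrary $L$, $K$ and antenna numbers, and vanishing coupling coefficients. Its only hypothesis is that no single fading mode is stronger than the noise, which in the scaling of \cite{lu} allows noise powers down to order $1/N$. A matching lower bound holds throughout this range. The dependence on the antenna configuration is captured by one integer $q$.

Our method builds on several known ideas. Regularized log-determinants of free models satisfy Hamilton--Jacobi equations \cite{hall,gnt}. We compare the Gaussian and free equations along a path chosen by a differential equation, in the spirit of adaptive interpolation \cite{bmac}. The remainder is a crossing term of the kind studied by Tropp \cite{tropp} and in \cite{bbvh}. The new ingredients are sharp estimates of this term for jointly correlated links, and a construction over the binary field which attains them. The construction uses the standard quadratic bent function \cite{rothaus}.

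Section II describes the model and formulates the problem. Section III states the main results, and Section IV concludes. Appendix A lists the standard tools, and Appendices B to F contain the proofs.

\textit{Notations:} Matrices and vectors are set in boldface, and $(\cdot)^H$ is the adjoint. We write $\|\cdot\|$ for the spectral or Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, $\odot$ and $\otimes$ for the Hadamard and Kronecker products, and $\Re(\m Z)=(\m Z+\m Z^H)/2$. Logarithms are natural and use the principal branch. The relation $a\asymp b$ means that $a=O(b)$ and $b=O(a)$.

\section{Preliminaries and Problem Formulation}

\subsection{Shannon Transform and Cauchy Transform}
If $\m B\succeq0$ has the expected spectral distribution $F_{\m B}$, its Shannon and Cauchy transforms are
\[
\mathcal V_{\m B}(x)=\int\log(1+\lambda/x)\,dF_{\m B}(\lambda),\qquad
G_{\m B}(z)=\int\frac{dF_{\m B}(\lambda)}{z-\lambda}.
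\]
They are holomorphic for $x\notin(-\infty,0]$ and $z\notin[0,\infty)$, and
\begin{equation}\label{eq:VG}
\mathcal V_{\m B}'(x)=-x^{-1}-G_{\m B}(-x).
\end{equation}

\subsection{Channel Model of the MIMO MAC}
We use the model of \cite{lu}. AS $l$ has $N_l$ antennas and UE $k$ has $M_k$ antennas, with $N=\sum_lN_l$ and $M=\sum_kM_k$. The $N\times M$ channel matrix is $\m H=\Hb+\Ht$, where $\Hb$ is deterministic and the $(l,k)$ block of $\Ht$ is
\begin{equation}\label{eq:model}
\Ht_{lk}=\m U_{lk}(\m M_{lk}\odot\m W_{lk})\m V_{lk}^H .
\end{equation}
Here $\m U_{lk}$ and $\m V_{lk}$ are deterministic and unitary, $\m M_{lk}$ is deterministic with nonnegative entries, and all entries of all $\m W_{lk}$ are independent $\mathcal{CN}(0,1)$ variables. The coupling matrices are $\m G_{lk}=\m M_{lk}\odot\m M_{lk}$. We write $\m H_k$ for the columns of $\m H$ that belong to UE $k$.

We call $a=(l,k,i,j)$ a \emph{mode}. Its power is $s_a=[\m G_{lk}]_{ij}$. Let $\bu_a\in\mathbb C^N$ be the $i$-th column of $\m U_{lk}$ and $\bv_a\in\mathbb C^M$ the $j$-th column of $\m V_{lk}$, both padded with zeros. Then
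\[
\Ht=\sum_a\sqrt{s_a}\,g_a\bu_a\bv_a^H
\]
with independent $g_a\sim\mathcal{CN}(0,1)$. We will often use that $\{\bu_a\bv_a^H\}$ and $\{\bu_a\otimes\bv_a\}$ are both orthonormal bases.

Let $x>0$ be the noise power and $\m Q=\operatorname{diag}(\m Q_1,\dots,\m Q_K)\succeq0$ the input covariance, with the transmit powers included. The ergodic mutual information is
\[
\I(x,\m Q)=\E\tr\log(\m I+x^{-1}\m H\m Q\m H^H).
\]

\subsection{Free Deterministic Equivalent}
Let $c_a$ be free circular elements of unit variance in a tracial $C^*$-probability space with state $\phi$. The free deterministic equivalents of $\m H$ and $\I$ are
\begin{equation}\label{eq:free}
\Hf=\Hb+\sum_a\sqrt{s_a}\,c_a\bu_a\bv_a^H,\qquad
\If(x,\m Q)=(\tr\otimes\phi)\log(\m I+x^{-1}\Hf\m Q\Hf^H).
\end{equation}
With $\m B_N=\m H\m H^H$ and $\Bf_N=\Hf\Hf^H$, we have $\I(x,\m I)=N\mathcal V_{\m B_N}(x)$ and $\If(x,\m I)=N\mathcal V_{\Bf_N}(x)$. Theorems 2 and 3 of \cite{lu} compute $G_{\Bf_N}$ and $\If$ from matrix fixed point equations. Our proofs use only the definition \eqref{eq:free}.

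\subsection{Problem Formulation}
Our object is the total error
\[
\Delta(x,\m Q)=\I(x,\m Q)-\If(x,\m Q),
\]
which extends holomorphically to $x\notin(-\infty,0]$. Let $\delta=\max_as_a$. The result of \cite{lu} is $\Delta(x,\m I)=o(N)$ for fixed $x$, $L$ and $K$, with $N_l\asymp M_k\asymp N$ and
\begin{equation}\label{eq:hyp}
\delta=O(1/N),\qquad\|\Hb\|=O(1),\qquad\E\tr(\m H_k\m H_k^H)=NM_k/M .
\end{equation}
That paper also assumes that the variance profiles converge. This serves only to produce limiting distributions and is not imposed here.

We seek the best bound on $|\Delta|$ in terms of
\[
n=\min(N,M),\qquad\epsilon=\delta\|\m Q\|/x
\]
and the following parameter: $q$ is the largest integer such that at least $q$ ASs and at least $q$ UEs have at least $q$ antennas each. Thus $1\le q\le\min(L,K,\sqrt n)$. A configuration is \emph{balanced} if $N_l=N_0$ and $M_k=M_0$ for all $l$ and $k$. In that case $q=\min(L,K,N_0,M_0)$. We define
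\begin{equation}\label{eq:E}
\mathcal E(n,q,\epsilon)=n\min\bigl\{\epsilon,\ q^{1/2}\epsilon^{3/2},\ (qn)^{1/2}\epsilon^2\bigr\}
=n\epsilon^2\sqrt{\min(q,\epsilon^{-1})\min(n,\epsilon^{-1})}.
\end{equation}

\section{Main Results}
We first represent the error exactly. We then show that its worst case is of order $\mathcal E$, and apply the result to the Cauchy transform and the sum-rate capacity.

\subsection{Representation of the Error}
For a set $\cA$ of modes, define the crossing form
\[
\cC_\cA(\m B_1,\m B_2,\m B_3,\m B_4)=\sum_{a\in\cA}\sum_bs_as_b
(\bu_a^H\m B_1\bu_b)(\bu_b^H\m B_2\bv_a)(\bv_a^H\m B_3\bv_b)(\bv_b^H\m B_4\bu_a),
\]
where $b$ runs over all modes. We omit the subscript when $\cA$ contains all modes. For $0\le t\le1$, let $\m H(t)=\Hb+\sqrt t\,\Ht$ and
\begin{equation}\label{eq:Z}
\m Z=\begin{pmatrix}\m R&\m H(t)\\-\m H(t)^H&\m T\end{pmatrix},\qquad
\m S=\m Z^{-1}=\begin{pmatrix}\m S_{11}&\m S_{12}\\\m S_{21}&\m S_{22}\end{pmatrix}.
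\end{equation}
When $\m R,\m T\succ0$, block inversion gives $\m S_{11}=\m P$, $\m S_{22}=\Pt$, $\m S_{12}=-\m X$ and $\m S_{21}=\m X^H$, where
\begin{equation}\label{eq:PX}
\begin{gathered}
\m P=(\m R+\m H(t)\m T^{-1}\m H(t)^H)^{-1},\qquad
\Pt=(\m T+\m H(t)^H\m R^{-1}\m H(t))^{-1},\\
\m X=\m P\m H(t)\m T^{-1}=\m R^{-1}\m H(t)\Pt .
\end{gathered}
\end{equation}
A prime on one of these matrices means that $g=(g_a)$ is replaced by $g'=\rho g+\sqrt{1-\rho^2}\,g''$, where $g''$ is an independent copy of $g$.

\begin{lemma}\label{lem:rep}
Let $0\prec\m Q\preceq\m I$ and $\kappa=\Re\zeta>0$. There are deterministic continuous functions $r_a(t)$ and $\tilde r_a(t)$, with nonnegative real parts and moduli at most $1/\kappa$, for which the following holds. If
\begin{equation}\label{eq:path}
\m R=\zeta\m I+\sum_as_ar_a(t)\bu_a\bu_a^H,\qquad
\m T=\zeta\m Q^{-1}+\sum_as_a\tilde r_a(t)\bv_a\bv_a^H
\end{equation}
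in \eqref{eq:Z}, then
\begin{equation}\label{eq:rep}
\Delta(\zeta^2,\m Q)=-\int_0^1\!\!\int_0^1t\,\E\bigl\{\cC(\m S_{11},\m S_{12}',\m S_{22}',\m S_{21})+\cC(\m S_{11},\m S_{12},\m S_{22}',\m S_{21}')\bigr\}\,d\rho\,dt .
\end{equation}
For $\zeta=1$ the functions $r_a$ and $\tilde r_a$ are real, and
\begin{equation}\label{eq:rep1}
\Delta(1,\m Q)=\int_0^1\!\!\int_0^12t\,\Re\,\E\,\cC(\m P,\m X',\Pt',\m X^H)\,d\rho\,dt .
\end{equation}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:rep}.\end{IEEEproof}

Call $\cA$ \emph{transmit $p$-thin} if it involves at most $p$ ASs, or if every UE that it involves has at most $p$ antennas. Define \emph{receive $p$-thin} by exchanging ASs and UEs. Put
\begin{equation}\label{eq:omega}
\omega(\m A,\m B)=\Bigl(\sum_as_a^2\|\m A\bu_a\|^2\|\m B\bv_a\|^2\Bigr)^{1/2}\le\delta\|\m A\|_F\|\m B\|_F .
\end{equation}
The inequality holds because $\{\bu_a\otimes\bv_a\}$ is an orthonormal basis.

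\begin{lemma}\label{lem:thin}
The set of all modes is the disjoint union of a transmit $q$-thin set and a receive $q$-thin set. If $\cA$ is transmit $p$-thin, then
\begin{align}
|\cC_\cA(\m B_1,\m B_2,\m B_3,\m B_4)|&\le\delta\sqrt p\,\omega(\m B_4,\m B_2)\,\|\m B_1\|\,\|\m B_3\|_F,\label{eq:thin1}\\
|\cC_\cA(\m B_1,\m B_2,\m B_3,\m B_4)|&\le\delta\sqrt p\,\omega(\m B_1^H,\m B_3^H)\,\|\m B_4\|\,\|\m B_2\|_F.\label{eq:thin2}
\end{align}
If $\cA$ is receive $p$-thin, both bounds hold with $\|\cdot\|$ and $\|\cdot\|_F$ exchanged. In particular,
\begin{equation}\label{eq:Gamma}
|\cC(\m B_1,\m B_2,\m B_3,\m B_4)|\le\Gamma\prod_{i=1}^4\|\m B_i\|,\qquad
\Gamma=2\delta\Bigl(q\max(N,M)\sum_as_a^2\Bigr)^{1/2}.
\end{equation}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:thin}.\end{IEEEproof}

\subsection{Sharp Error Bound for the Mutual Information}

\begin{theorem}\label{th:up}
For every channel of the form \eqref{eq:model}, every $\Hb$, and all $x>0$ and $\m Q$ with $\epsilon\le1$,
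\[
|\I(x,\m Q)-\If(x,\m Q)|\le n\min\bigl\{\epsilon,\ q^{1/2}\epsilon^{3/2},\ (qn)^{1/2}\epsilon^2\bigr\}.
\]
The bound by the third term also holds for $\epsilon>1$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:up}.\end{IEEEproof}

Each of the three terms is optimal on the whole range in which it is the smallest.

\begin{theorem}\label{th:low}
There is an absolute constant $c>0$ with the following property. For every balanced configuration, every $x>0$ and every $\epsilon\in(0,1]$, there is a channel of the form \eqref{eq:model} with $\delta\le\epsilon x$ and $\|\Hb\|^2\le x$ such that
\[
\I(x,\m I)-\If(x,\m I)\ge c\,\mathcal E(n,q,\epsilon).
\]
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:low}.\end{IEEEproof}

\begin{corollary}\label{cor}
Fix $x>0$, and let $M\asymp N$, $\delta=O(1/N)$ and $\|\m Q\|=O(1)$. Then $\Delta(x,\m Q)=O(\sqrt{q/N})$. Conversely, along every sequence of balanced configurations with $M=N$ and $N_0,M_0\to\infty$, there are channels satisfying \eqref{eq:hyp} for which $\Delta(x,\m I)\asymp\sqrt{q/N}$. Hence the optimal rate is $N^{-1/2}$ for any fixed $L$ and $K$. The optimal rate over all configurations is $N^{-1/4}$, and it is attained at $L=K=\sqrt N$.
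\end{corollary}
\begin{IEEEproof}
The upper bound follows from Theorem~\ref{th:up}. For the converse, let $\theta=1/(2x+2)$. Apply Theorem~\ref{th:low} with $\epsilon=1/(xN)$, using only $\lfloor\theta N_0\rfloor$ antennas of each AS and $\lfloor\theta M_0\rfloor$ antennas of each UE. By \eqref{eq:E}, the error is at least a constant, depending on $x$, times $\sqrt{q/N}$. Moreover, $\E\tr(\m H_k\m H_k^H)\le\theta M_0(x+1)=M_0/2$.

Now connect $\lfloor M_0/2\rfloor$ unused antennas of each UE to distinct unused receive antennas. Choose deterministic gains so that $\E\tr(\m H_k\m H_k^H)=M_0$; gains of size at most $\sqrt3$ suffice. This adds the same amount to $\I$ and $\If$, and \eqref{eq:hyp} holds.
\end{IEEEproof}

\begin{remark}
The proof of Theorem 6 in \cite{lu} asserts that a crossing pairing contributes $O(N^{-2})$ to each diagonal entry of a mixed moment, for any bounded variance profile. The form $\cC$ is the contribution of the crossing pairing to $\E\tr(\Ht^H\m B_1\Ht\m B_4\Ht\m B_3\Ht^H\m B_2)$. By \eqref{eq:C0} below, it can be of order $N^{-1/2}$ already for $L=K=1$. The asserted order is therefore not valid in general. The convergence of the Cauchy and Shannon transforms claimed in \cite{lu} is correct, and our proofs do not depend on that step.
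\end{remark}

\subsection{Error Bound for the Cauchy Transform}

\begin{theorem}\label{th:cauchy}
Let $z\notin[0,\infty)$ and $\zeta=\sqrt{-z}$ with $\Re\zeta>0$. For every channel of the form \eqref{eq:model} and every $\Hb$,
\[
|G_{\m B_N}(z)-G_{\Bf_N}(z)|\le\frac{7\,\Gamma}{N|\zeta|(\Re\zeta)^5},\qquad\Gamma\le2\delta^2\sqrt{qNM\max(N,M)} .
\]
\end{theorem}
\begin{IEEEproof}
Put $f(\zeta)=\Delta(\zeta^2,\m I)$. Since $\|\m S\|\le1/\Re\zeta$, \eqref{eq:rep} and \eqref{eq:Gamma} give $|f(\zeta)|\le\Gamma(\Re\zeta)^{-4}$ on the right half-plane. Cauchy's estimate on a circle of radius $\Re\zeta/5$ yields $|f'(\zeta)|\le13\,\Gamma(\Re\zeta)^{-5}$. Finally, $f'(\zeta)=-2\zeta N(G_{\m B_N}(z)-G_{\Bf_N}(z))$ by \eqref{eq:VG}.
\end{IEEEproof}

For $M\asymp N$ and $\delta=O(1/N)$, the factor $\Gamma/N$ is $O(q^{1/2}N^{-3/2})$. It cannot be replaced by a factor of smaller order, since integration over $z<-x$ would then contradict Corollary~\ref{cor}.

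\subsection{Sum-rate Capacity}
Let $\m Q^\diamond$ and $\m Q^\star$ maximize $\I(x,\cdot)$ and $\If(x,\cdot)$, respectively, subject to $\tr\m Q_k\le P_k$ for all $k$. The first gives the sum-rate capacity, and the second is the waterfilling design of \cite[Theorem 4]{lu}. The trace constraints alone do not keep $\|\m Q\|$ bounded, but optimality does.

\begin{theorem}\label{th:cap}
Fix $x$ and $K$. Assume \eqref{eq:hyp}, $M_k\asymp N$ and $0<P_k=O(N)$, with $L$ arbitrary. Then $\|\m Q^\diamond\|$ and $\|\m Q^\star\|$ are $O(1)$, and
\[
|\I(x,\m Q^\diamond)-\If(x,\m Q^\star)|=O(N^{-1/2}),\qquad
0\le\I(x,\m Q^\diamond)-\I(x,\m Q^\star)=O(N^{-1/2}).
\]
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:cap}.\end{IEEEproof}

\section{Conclusion}
We have shown that the free deterministic equivalent of the jointly correlated Rician MIMO MAC has error at most $\mathcal E(n,q,\epsilon)$ whenever $\epsilon\le1$. The bound is attained, up to an absolute constant, on every balanced configuration. In the large-system regime the total error thus vanishes for any numbers of ASs and UEs, but it can do so more slowly than for Kronecker channels. Sharp bounds for $\epsilon>1$, and for individual configurations with very unequal sizes, have not been addressed here.

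\appendices

\section{Prerequisites}
We use four standard facts.

\textit{1) Inverses.} Let $\Re(\m Z)\succeq\kappa\m I$ with $\kappa>0$ in a unital $C^*$-algebra. Then the spectrum of $\m Z$ lies in the right half-plane, $\|\m Z^{-1}\|\le1/\kappa$ and $\Re(\m Z^{-1})\succeq0$. For a bounded trace $\Tr$, we have $d\Tr\log\m Z=\Tr(\m Z^{-1}d\m Z)$.

\textit{2) Gaussian calculus} \cite{ps,bbvh}. For bounded smooth functions with bounded derivatives, $\E\{g_af\}=\E\,\partial_{\bar g_a}f$ and $\E\{\bar g_af\}=\E\,\partial_{g_a}f$. Moreover,
\begin{equation}\label{eq:cov}
\frac{d}{d\rho}\E\{f_1(g)f_2(g')\}=\sum_b\E\bigl\{(\partial_{g_b}f_1)(g)(\partial_{\bar g_b}f_2)(g')+(\partial_{\bar g_b}f_1)(g)(\partial_{g_b}f_2)(g')\bigr\}.
\end{equation}

\textit{3) Free Wick formula} \cite{ns}. For a monomial $y$ in the $c_b$ and $c_b^*$,
\begin{equation}\label{eq:wick}
\phi(c_ay)=\sum_{y=y_1c_a^*y_2}\phi(y_1)\phi(y_2).
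\end{equation}
The same holds with $c_a$ and $c_a^*$ exchanged.

\textit{4) Norm bound} \cite[Theorem 3.1]{bvh}. Let a $\nu\times\nu$ matrix have independent centered Gaussian entries of variance at most $s$, with at most $D$ nonzero entries in each row and column. Its expected norm is at most an absolute constant times $\sqrt{sD}+\sqrt{s\log\nu}$. The complex case follows by separating real and imaginary parts.

\section{Proof of Lemma~\ref{lem:rep}}\label{app:rep}
For the moment, regard $r_a$ and $\tilde r_a$ in \eqref{eq:path} as independent variables. Let $\boldsymbol{\mathcal Z}$ be obtained from $\m Z$ by replacing $g_a,\bar g_a$ with $c_a,c_a^*$. Put
\[
F=\E\tr\log\m Z,\qquad F_{\mathrm f}=(\tr\otimes\phi)\log\boldsymbol{\mathcal Z}.
\]
At $t=0$ we have $F=F_{\mathrm f}$. At $t=1$ and $r=\tilde r=0$ we have $F-F_{\mathrm f}=\Delta(\zeta^2,\m Q)$. To see this, replace $\m H$ by $\lambda\m H$ with $0\le\lambda\le1$, and write $\m B=\m H\m Q\m H^H$. By block inversion,
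\[
\frac{d}{d\lambda}\tr\log\m Z=2\lambda\tr\bigl((\zeta^2\m I+\lambda^2\m B)^{-1}\m B\bigr)=\frac{d}{d\lambda}\tr\log(\m I+\lambda^2\zeta^{-2}\m B).
\]
The same calculation applies to $\Hf$, and the values at $\lambda=0$ agree.

View $\bu_a$ and $\bv_a$ as vectors in the first and second summands of $\mathbb C^N\oplus\mathbb C^M$. Let $\alpha_a=\bu_a^H\m S\bu_a$ and $\beta_a=\bv_a^H\m S\bv_a$. Similarly, let $\alpha_a^{\mathrm f}=\phi(\bu_a^H\boldsymbol{\mathcal Z}^{-1}\bu_a)$ and $\beta_a^{\mathrm f}=\phi(\bv_a^H\boldsymbol{\mathcal Z}^{-1}\bv_a)$. We have
\begin{equation}\label{eq:dS}
\partial_{g_b}\m S=-\sqrt{ts_b}\,\m S\bu_b\bv_b^H\m S,\qquad
\partial_{\bar g_b}\m S=\sqrt{ts_b}\,\m S\bv_b\bu_b^H\m S .
\end{equation}
For $t>0$, integration by parts gives
\begin{equation}\label{eq:HJ}
\partial_tF=\sum_a\frac{\sqrt{s_a}}{2\sqrt t}\,\E\{g_a\bv_a^H\m S\bu_a-\bar g_a\bu_a^H\m S\bv_a\}=\sum_as_a\E\{\alpha_a\beta_a\}.
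\end{equation}
Also, $\partial_{r_a}F=s_a\E\alpha_a$ and $\partial_{\tilde r_a}F=s_a\E\beta_a$.

For large $\lambda$ we have $\|\m I-\boldsymbol{\mathcal Z}/\lambda\|<1$. Thus $\boldsymbol{\mathcal Z}^{-1}=\lambda^{-1}\sum_{j\ge0}(\m I-\boldsymbol{\mathcal Z}/\lambda)^j$ converges geometrically, and \eqref{eq:wick} can be applied termwise. This gives
\[
\phi(c_a\bv_a^H\boldsymbol{\mathcal Z}^{-1}\bu_a)=-\phi(c_a^*\bu_a^H\boldsymbol{\mathcal Z}^{-1}\bv_a)=\sqrt{ts_a}\,\alpha_a^{\mathrm f}\beta_a^{\mathrm f}.
\]
Hence $\partial_tF_{\mathrm f}=\sum_as_a\alpha_a^{\mathrm f}\beta_a^{\mathrm f}$, while $\partial_{r_a}F_{\mathrm f}=s_a\alpha_a^{\mathrm f}$ and $\partial_{\tilde r_a}F_{\mathrm f}=s_a\beta_a^{\mathrm f}$.

We choose the path by solving, backward from $t=1$,
\[
\frac{dr_a}{dt}=-\E\beta_a,\qquad\frac{d\tilde r_a}{dt}=-\alpha_a^{\mathrm f},\qquad r_a(1)=\tilde r_a(1)=0 .
\]
On the open set where $\Re(\m R),\Re(\m T)\succ\frac\kappa2\m I$, the right-hand sides are bounded, continuous in $t$ and Lipschitz in $(r,\tilde r)$. They have nonpositive real parts. Thus $\Re r_a$ and $\Re\tilde r_a$ stay nonnegative, $\Re(\m Z)\succeq\kappa\m I$, and the solution exists on $[0,1]$ with $|r_a|,|\tilde r_a|\le1/\kappa$. For $\zeta=1$, the right-hand sides are real at real $(r,\tilde r)$ by \eqref{eq:PX} and its free analogue, so the solution is real.

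Along this path,
\begin{align*}
\frac{d}{dt}(F-F_{\mathrm f})
&=\sum_as_a\bigl[\E\{\alpha_a\beta_a\}-\alpha_a^{\mathrm f}\beta_a^{\mathrm f}-(\E\alpha_a-\alpha_a^{\mathrm f})\E\beta_a-\alpha_a^{\mathrm f}(\E\beta_a-\beta_a^{\mathrm f})\bigr]\\
&=\sum_as_a\bigl[\E\{\alpha_a\beta_a\}-\E\alpha_a\E\beta_a\bigr]=h_t(1)-h_t(0),
\end{align*}
where $h_t(\rho)=\sum_as_a\E\{\alpha_a\beta_a'\}$ and $\beta_a'=\bv_a^H\m S'\bv_a$. Insert \eqref{eq:dS} into \eqref{eq:cov}, and exchange $a$ and $b$ in the second term. We obtain
\begin{equation}\label{eq:dh}
\frac{dh_t}{d\rho}=-t\,\E\bigl\{\cC(\m S_{11},\m S_{12}',\m S_{22}',\m S_{21})+\cC(\m S_{11},\m S_{12},\m S_{22}',\m S_{21}')\bigr\}.
\end{equation}
Integration proves \eqref{eq:rep}. For $\zeta=1$, the functions $\alpha_a$ and $\beta_a$ are real, so the two terms are complex conjugates. This proves \eqref{eq:rep1}.

\section{Proof of Lemma~\ref{lem:thin}}\label{app:thin}
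Call an AS or a UE large if it has more than $q$ antennas. By the maximality of $q$, there are at most $q$ large ASs or at most $q$ large UEs. In the first case, the modes of the large ASs form a transmit $q$-thin set, and the other modes form a receive $q$-thin set. The second case is symmetric.

Let $\cA$ be transmit $p$-thin, and let $J$ be any bilinear form with $|J(\m Y,\m Z)|\le\delta\|\m Y\|_F\|\m Z\|_F$. We claim that, for matrices of compatible sizes,
\begin{equation}\label{eq:abs}
\Bigl|\sum_{a\in\cA}s_aJ(\m Y_1\bu_a\bu_a^H\m Y_2,\ \m Z_1\bv_a\bv_a^H\m Z_2)\Bigr|\le\delta\sqrt p\,\omega(\m Y_1,\m Z_1)\|\m Y_2\|\|\m Z_2\|_F .
\end{equation}

Suppose first that $\cA$ involves at most $p$ ASs. Group its modes by $(l,k,j)$. Within a group, $\bv_a=\bv_{lkj}$ is constant and the $\bu_a$ are orthonormal. The group therefore contributes at most
\[
\delta\|\m Y_2\|\Bigl(\sum_is_a^2\|\m Y_1\bu_a\|^2\Bigr)^{1/2}\|\m Z_1\bv_{lkj}\|\,\|\m Z_2^H\bv_{lkj}\| .
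\]
For each $l$ we have $\sum_{k,j}\|\m Z_2^H\bv_{lkj}\|^2=\|\m Z_2\|_F^2$. The Cauchy--Schwarz inequality now gives \eqref{eq:abs}.

Suppose next that every UE involved has at most $p$ antennas. Let $\m e_m$ run over the coordinate vectors of these UEs. For each $m$, choose an orthonormal basis $\{\m f_{mr}\}_r$ of the image under $\m Z_1$ of the coordinate space of the UE that contains antenna $m$. This basis has at most $p$ elements, and for $a\in\cA$,
\[
\m Z_1\bv_a\bv_a^H=\sum_{m,r}\gamma_{amr}\m f_{mr}\m e_m^H,\qquad\gamma_{amr}=(\m f_{mr}^H\m Z_1\bv_a)(\bv_a^H\m e_m).
\]
Put $\m D_{mr}=\sum_{a\in\cA}s_a\gamma_{amr}\m Y_1\bu_a\bu_a^H$. The sum in \eqref{eq:abs} equals $\sum_{m,r}J(\m D_{mr}\m Y_2,\m f_{mr}\m e_m^H\m Z_2)$. The matrices $\m f_{mr}\m e_m^H$ are orthonormal, so
\[
\sum_{m,r}\|\m D_{mr}\|_F^2=\Bigl\|\sum_{m,r}\m D_{mr}\otimes\m f_{mr}\m e_m^H\Bigr\|_F^2
=\Bigl\|\sum_{a\in\cA}s_a(\m Y_1\bu_a\otimes\m Z_1\bv_a)(\bu_a\otimes\bv_a)^H\Bigr\|_F^2\le\omega(\m Y_1,\m Z_1)^2 .
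\]
Since $\sum_{m,r}\|\m f_{mr}\m e_m^H\m Z_2\|_F^2\le p\|\m Z_2\|_F^2$, the Cauchy--Schwarz inequality again gives \eqref{eq:abs}.

Now take $J(\m Y,\m Z)=\sum_bs_b(\bv_b^H\m Y\bu_b)(\bu_b^H\m Z\bv_b)$. It has the required bound because $\{\bu_b\bv_b^H\}$ is orthonormal, and
\begin{equation}\label{eq:CJ}
\cC_\cA(\m B_1,\m B_2,\m B_3,\m B_4)=\sum_{a\in\cA}s_aJ(\m B_4\bu_a\bu_a^H\m B_1,\ \m B_2\bv_a\bv_a^H\m B_3).
\end{equation}
This proves \eqref{eq:thin1}. Applying \eqref{eq:abs} to the bilinear form $\overline{J(\m Y^H,\m Z^H)}$ proves \eqref{eq:thin2}. The receive case follows by exchanging the roles of $\bu_a$ and $\bv_a$ in \eqref{eq:abs}. Adding the first bound over the two thin sets gives \eqref{eq:Gamma}.

\section{Proof of Theorem~\ref{th:up}}\label{app:up}
By rescaling $\m H$ and $\m Q$, we may assume $x=1$, $\m Q\preceq\m I$ and $\delta=\epsilon$. By continuity we may assume $\m Q\succ0$. We use \eqref{eq:rep1}, in which $\m R,\m T\succeq\m I$. Write
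\[
C=\cC(\m P,\m X',\Pt',\m X^H),\qquad\Sigma=\sum_as_a\alpha_a\beta_a'\ge0,
\]
so that $\E\Sigma=h_t(\rho)$. From \eqref{eq:PX},
\begin{equation}\label{eq:ward}
\m P=\m P\m R\m P+\m X\m T\m X^H\succeq\m P^2+\m X\m X^H,\qquad
\Pt=\Pt\m T\Pt+\m X^H\m R\m X\succeq\Pt^2+\m X^H\m X .
\end{equation}
Hence $\|\m P\|,\|\Pt\|\le1$, $\|\m X\|\le1/2$ and $\|\m X\|_F\le\sqrt n/2$. The primed matrices satisfy the same bounds.

\subsection{A Bound Independent of the LOS Matrix}
We first show that, for $\epsilon\le1$,
\begin{equation}\label{eq:h}
h_t(\rho)\le e^{1/2}n/t .
\end{equation}
Fix $\m R$ and $\m T$. For $\tau\in\mathbb C$, let
\[
f(\tau)=\E\log\det\bigl(\m R+(\Hb+\tau\Ht)\m T^{-1}(\Hb+\tau\Ht)^H\bigr).
\]
By the Cauchy--Binet formula, the determinant is a sum of squared moduli of polynomials in $\tau$. Their degrees are at most $\operatorname{rank}\Ht\le n$. Thus $f$ is subharmonic. It is radial by the circular symmetry of $\Ht$, so $y\mapsto f(e^y)$ is convex. Jensen's inequality gives $f(e^y)\le2ny+O(1)$ as $y\to\infty$, and therefore the slope never exceeds $2n$. Since $F=\log\det\m T+f(\sqrt t)$, \eqref{eq:HJ} yields $h_t(1)=\partial_tF\le n/t$.

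By \eqref{eq:ward}, $\|\m P\bu_a\|\|\m X^H\bu_a\|\le\alpha_a/2$ and $\|\Pt'\bv_a\|\|\m X'\bv_a\|\le\beta_a'/2$. Bounding each term of \eqref{eq:CJ} gives
\begin{equation}\label{eq:first}
|C|\le\epsilon\Sigma/4 .
\end{equation}
It follows from \eqref{eq:dh} that $|dh_t/d\rho|\le h_t/2$. Gronwall's inequality proves \eqref{eq:h}.

\subsection{The First Two Terms}
From \eqref{eq:rep1}, \eqref{eq:h} and \eqref{eq:first}, we have $|\Delta|\le\frac12e^{1/2}n\epsilon\le n\epsilon$.

By \eqref{eq:ward}, $\omega(\m P,\Pt')^2\le\epsilon\Sigma$. Apply \eqref{eq:thin2} and its receive version to the two thin sets. This gives $|C|\le\frac12\epsilon^{3/2}\sqrt{qn\Sigma}$. Using Jensen's inequality and \eqref{eq:h},
\[
|\Delta|\le e^{1/4}nq^{1/2}\epsilon^{3/2}\int_0^1\sqrt t\,dt\le nq^{1/2}\epsilon^{3/2}.
\]

\subsection{The Third Term}
Here $\epsilon$ is arbitrary. By \eqref{eq:path}, $\m R$ is block diagonal with respect to the ASs, and $\m T$ is block diagonal with respect to the UEs. The two link ends thus play symmetric roles, and we may assume $N=n$. Then $\|\m P\|_F\le\sqrt n$, and $\omega(\m X^H,\m X')\le\epsilon n/4$ by \eqref{eq:omega}. Put $A=\frac14\epsilon^2n\sqrt{qn}$. By the receive version of \eqref{eq:thin1}, the receive thin set contributes at most $A$ to $|C|$.

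On the transmit thin set $\cA$, write $\Pt'=\m T^{-1}-\boldsymbol\Lambda$. By \eqref{eq:PX}, $0\preceq\boldsymbol\Lambda\preceq\m I$ and $\operatorname{rank}\boldsymbol\Lambda\le n$. So the term with $\boldsymbol\Lambda$ is at most $A$ in modulus, by \eqref{eq:thin1}.

In the term with $\m T^{-1}$, only pairs $a,b$ from the same UE contribute. Let $\boldsymbol\Pi_k$ be the coordinate projection of UE $k$, and let $\cA_k$ be the part of $\cA$ that belongs to it. Each $\cA_k$ is receive $1$-thin, and hence
\[
\Bigl|\sum_k\cC_{\cA_k}(\m P,\m X'\boldsymbol\Pi_k,\m T^{-1},\boldsymbol\Pi_k\m X^H)\Bigr|
\le\epsilon^2\sqrt n\sum_k\|\m X\boldsymbol\Pi_k\|_F\|\m X'\boldsymbol\Pi_k\|_F\le\tfrac14\epsilon^2n^{3/2}\le A .
\]
Thus $|C|\le3A$, and \eqref{eq:rep1} gives $|\Delta|\le\frac34n(qn)^{1/2}\epsilon^2$.

\section{Proof of Theorem~\ref{th:low}}\label{app:low}
By scaling, let $x=1$. Throughout, $\Delta=\Delta(1,\m I)$. This quantity is additive over direct sums of channels. It is unchanged when the receive and transmit spaces are embedded isometrically in larger spaces.

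\subsection{Reduction to the Crossing Form}
Let $\m Z_0,\m P_0,\Pt_0,\m X_0$ be the matrices in \eqref{eq:Z} and \eqref{eq:PX} for $t=0$, $\m R=\m I$ and $\m T=\m I$. Put $C_0=\cC(\m P_0,\m X_0,\Pt_0,\m X_0^H)$ and
\[
\sigma=\E\|\Ht\|+\max\Bigl\{\Bigl\|\sum_as_a\bu_a\bu_a^H\Bigr\|,\ \Bigl\|\sum_as_a\bv_a\bv_a^H\Bigr\|\Bigr\}.
\]
Along the path of Lemma~\ref{lem:rep} we have $0\le r_a,\tilde r_a\le1$. Hence $\E\|\m Z^{-1}-\m Z_0^{-1}\|\le\E\|\m Z-\m Z_0\|\le\sigma$. Replace the four arguments in \eqref{eq:rep1} one at a time. By \eqref{eq:Gamma},
\begin{equation}\label{eq:pert}
|\Delta-\Re C_0|\le4\Gamma\sigma .
\end{equation}

For the scalar channel $1+\sqrt s\,g$, we have $C_0=s^2/16$, $\Gamma=2s^2$ and $\sigma\le\sqrt s+s$. Taking $s$ to be a small absolute multiple of $\epsilon$ gives $\Delta\ge s^2/32$. Since $\mathcal E\le n^2\epsilon^2$, this proves the theorem for $n<16$. From now on, $n\ge16$.

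\subsection{Four Orthogonal Matrices}
Let $p=2^{d_1}$ and $\mu=2^{d_2}$, where $d_1,d_2\ge0$ and $d_2$ is even. Let $\mathbb V=\mathbb F_2^{\max(d_1,d_2)}$. Let $\mathbb V_1$ and $\mathbb V_2$ be the subspaces supported on the first $d_1$ and the first $d_2$ coordinates. Put
\[
\Omega=\mathbb V_1\times\mathbb V,\qquad\nu=|\Omega|=p\max(p,\mu),\qquad D=p\mu .
\]
On $\mathbb V_2$, let $\chi(w)=(-1)^{w_1w_2+w_3w_4+\cdots}$ and $\mathcal N=\{w:\chi(w)=1\}$. Summing over one pair of coordinates at a time shows that $\sum_w\chi(w)(-1)^{w\cdot w'}=\sqrt\mu\,\chi(w')$. Since $(1+\chi)/2$ is the indicator of $\mathcal N$,
\begin{equation}\label{eq:bent}
\sum_{w,w'\in\mathcal N}(-1)^{w\cdot w'}=\tfrac14(3\mu+\mu^{3/2}).
\end{equation}

Let $\mathcal M=\{(l,k,i,j)\in\mathbb V_1^2\times\mathbb V^2:i+j\in\mathcal N\}$. Define four maps from $\mathcal M$ to $\Omega$ by
\[
\pi_1a=(l,i),\qquad\pi_2a=(l,i+k),\qquad\pi_3a=(k,j),\qquad\pi_4a=(k,j+l).
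\]
Each map takes each value at most $D$ times, so $|\mathcal M|\le\nu D$. Either of $\pi_1a,\pi_2a$, together with either of $\pi_3a,\pi_4a$, determines $a$.

We construct real orthogonal matrices $\m O_1,\dots,\m O_4$, indexed by $\Omega$, such that
\begin{equation}\label{eq:res}
\Theta:=\sum_{a,b\in\mathcal M}[\m O_1]_{\pi_1a,\pi_1b}[\m O_2]_{\pi_2a,\pi_3b}[\m O_3]_{\pi_3a,\pi_2b}[\m O_4]_{\pi_4a,\pi_4b}\ge\tfrac14\nu\sqrt{pD}.
\end{equation}
Each $\m O_m$ is a Kronecker product with one factor for each coordinate $d$ of $\mathbb V$. In a given coordinate, write the row index as a pair of bits $(y,z)$ and the column index as $(y',z')$. Write the bits of $a$ and $b$ as $l,k,i,j$ and $l',k',i',j'$.

\textit{Case 1: $d\le\min(d_1,d_2)$.} The factor of $\m O_m$ has the entries $\frac12(-1)^{f_m(y,z;y',z')}$, where
\[
f_1=yy'+zz',\quad f_2=yy'+yz'+zz',\quad f_3=yy'+zy'+zz',\quad f_4=yz'+zy'+zz'.
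\]
These forms are nondegenerate, so the factors are orthogonal. Expansion modulo $2$ gives
\begin{equation}\label{eq:id}
f_1(l,i;l',i')+f_2(l,i+k;k',j')+f_3(k,j;l',i'+k')+f_4(k,j+l;k',j'+l')=(i+j)(i'+j').
\end{equation}
The product of the four entries is therefore $\frac1{16}(-1)^{(i+j)(i'+j')}$. Each value of $i+j$ arises in $8$ ways. For given $i+j$ and $i'+j'$, this coordinate contributes $4(-1)^{(i+j)(i'+j')}$.

\textit{Case 2: $d_1<d\le d_2$.} Here $y=y'=0$ and $l=k=l'=k'=0$. All four factors have the entries $2^{-1/2}(-1)^{zz'}$. The product of the four entries is $\frac14(-1)^{(i+j)(i'+j')}$, and each value of $i+j$ arises in $2$ ways. The contribution is $(-1)^{(i+j)(i'+j')}$.

\textit{Case 3: $d_2<d\le d_1$.} Here $i=j$ and $i'=j'$. The four factors are the permutation matrices of the maps
\[
(y,z)\mapsto(z,y),\qquad(y,z)\mapsto(y+z,y),\qquad(y,z)\mapsto(z,y+z),\qquad(y,z)\mapsto(y+z,z),
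\]
with an entry $1$ when the column index is the image of the row index. The first two entries equal $1$ exactly when $(l',k',i')=(i,l+k+i,l)$, and then the other two also equal $1$. The contribution is $8$.

Let $p_0=\min(p,\mu)$. Multiplying the contributions and using \eqref{eq:bent}, we get $\Theta\ge\frac14p_0^2(p/p_0)^3\mu^{3/2}$. Since $\nu=p^2\mu/p_0$, this is \eqref{eq:res}.

\subsection{The Basic Channel}
The receive space consists of five copies of $\mathbb C^\Omega$, labeled $1,2,\hat1,\hat2,0$. The transmit space consists of five copies labeled $3,4,\hat3,\hat4,0$. Let $\m e^{m}_w$ be the coordinate vectors in copy $m$. Each $a\in\mathcal M$ gives a mode with
\[
\bu_a=(\m e^1_{\pi_1a}+\m e^2_{\pi_2a})/\sqrt2,\qquad\bv_a=(\m e^3_{\pi_3a}+\m e^4_{\pi_4a})/\sqrt2 .
\]
It also gives a second mode $\hat a$, defined in the same way in the hatted copies. All these modes have power $s$, and there is no other fading.

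Assign each coordinate to an AS or a UE according to the first component of its index in $\Omega$. For fixed $(l,k)$, the receive vectors depend only on $i$ and the hat, and they are orthonormal. The same is true of the transmit vectors, with $j$ in place of $i$. Completing both systems to bases shows that this is a channel of the form \eqref{eq:model}, with $p$ ASs, $p$ UEs and $5\nu$ antennas at each end. By \eqref{eq:Gamma}, it has
\begin{equation}\label{eq:G0}
\Gamma\le2s\sqrt{p\cdot5\nu\cdot2\nu Ds^2}\le7s^2\nu\sqrt{pD}.
\end{equation}

With the copies in the order listed, choose
\[
\Hb=\begin{pmatrix}
0&0&0&0&\m O_1/\sqrt2\\
0&0&\m O_2&0&0\\
0&0&0&0&\m I/\sqrt2\\
\m O_3^T&0&0&0&0\\
0&\m I/\sqrt2&0&\m O_4/\sqrt2&0
\end{pmatrix}.
\]
This is a partial isometry. Thus $\m P_0=\m I-\Hb\Hb^H/2$, $\Pt_0=\m I-\Hb^H\Hb/2$ and $\m X_0=\Hb/2$. Two unhatted modes, or two hatted modes, contribute nothing to $C_0$, because the corresponding blocks of $\Hb$ vanish. For mixed pairs,
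\begin{align*}
\bu_a^H\m P_0\bu_{\hat b}&=-\tfrac18[\m O_1]_{\pi_1a,\pi_1b},&
\bu_a^H\m X_0\bv_{\hat b}&=\tfrac14[\m O_2]_{\pi_2a,\pi_3b},\\
\bv_a^H\Pt_0\bv_{\hat b}&=-\tfrac18[\m O_4]_{\pi_4a,\pi_4b},&
\bu_{\hat b}^H\m X_0\bv_a&=\tfrac14[\m O_3]_{\pi_3a,\pi_2b}.
\end{align*}
All quantities are real, and both orders of a mixed pair give the same term. By \eqref{eq:res},
\begin{equation}\label{eq:C0}
C_0=2^{-9}s^2\Theta\ge2^{-11}s^2\nu\sqrt{pD}.
\end{equation}

It remains to bound $\sigma$. Each $\bu_a\bu_a^H$ is dominated by the projection onto its two coordinates, and each coordinate is used at most $D$ times. The same holds for $\bv_a$, so the maximum in $\sigma$ is at most $sD$. The matrix $\Ht$ has eight nonzero blocks of size $\nu\times\nu$. Within a block, the row and column indices determine the mode. The entries of a block are therefore independent, and at most $D$ of them are nonzero in any row or column. Since $\nu\le D^2$, Fact 4 of Appendix A bounds $\E\|\Ht\|$ by an absolute constant times $\sqrt{sD}$.

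Combining this with \eqref{eq:pert}, \eqref{eq:G0} and \eqref{eq:C0}, we find an absolute constant $c_1\in(0,1]$ such that the basic channel satisfies
\begin{equation}\label{eq:block}
\Delta\ge2^{-12}s^2\nu\sqrt{pD}\qquad\text{whenever }sD\le c_1 .
\end{equation}

\subsection{Embedding in the Given Configuration}
Let $q_*=\min(q,1/\epsilon)$ and $n_*=\min(n,1/\epsilon)$. Let $p$ be the largest power of $2$ not exceeding $\max(1,q_*/4)$. Let $\mu$ be the largest power of $4$ not exceeding $\max(1,n_*/(16p))$. Since $q^2\le n$ and $n\ge16$,
\[
p\ge q_*/8,\qquad n_*/64\le D\le1/\epsilon,\qquad\nu=\max(p^2,D)\le n/16 .
\]
Take $s=c_1\epsilon$, and form the direct sum of $R=\lfloor n/(16\nu)\rfloor\ge n/(32\nu)$ independent basic channels. By \eqref{eq:block} and \eqref{eq:E}, its error is at least
\[
2^{-22}c_1^2\,n\epsilon^2\sqrt{q_*n_*}=2^{-22}c_1^2\,\mathcal E(n,q,\epsilon).
\]
Its two spaces have dimension $5R\nu\le n$. We must embed them in $\mathbb C^N$ and $\mathbb C^M$ so that \eqref{eq:model} holds for the given ASs and UEs.

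If $p=1$, the distinct receive vectors are orthonormal, and so are the distinct transmit vectors. Choose isometries that send them to coordinate vectors. The fading then has independent entries, which is of the form \eqref{eq:model} for every configuration.

If $p>1$, then $4p\le q=\min(L,K,N_0,M_0)$. A \emph{cell with label $l$} is the span of the vectors $\m e^1_{(l,i)}$ and $\m e^2_{(l,i)}$, with $i$ in one coset of $\mathbb V_1$, or the corresponding hatted span, in one of the $R$ summands. The cells are mutually orthogonal and have dimension $2p$. Every receive vector lies in one cell. For each label there are $2R\nu/p^2\le n/(8p^2)$ cells.

Reserve $\lfloor L/p\rfloor$ ASs for each label. Together they can hold
\[
\lfloor L/p\rfloor\,\lfloor N_0/(2p)\rfloor\ge N/(8p^2)
\]
mutually orthogonal cells. We may thus send every cell isometrically into a single AS with its label, and extend this map to an isometry of the whole receive space. Proceed in the same way at the transmit end.

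Each link now carries only modes with one pair of labels $(l,k)$. Their receive vectors are pairwise equal or orthogonal, and so are their transmit vectors. Distinct modes have distinct pairs of vectors. Every link therefore has the form \eqref{eq:model}, and different links are independent. Since $\delta\le\epsilon$ and $\|\Hb\|=1$, the proof is complete.

\section{Proof of Theorem~\ref{th:cap}}\label{app:cap}
We bound $\m Q=\m Q^\diamond$, writing $\Tr=\E\tr$. The argument for $\m Q^\star$ is identical, with $\Hf$ in place of $\m H$ and the entrywise state $\phi$ in place of $\E$.

Let $\m Y=x\m I+\m H\m Q\m H^H$. The gradient with respect to $\m Q_k$ is $\m D_k=\E\{\m H_k^H\m Y^{-1}\m H_k\}\succeq0$. By first-order optimality, $\m Q_k$ is supported on the top eigenspace of $\m D_k$. Since $\m Y\succeq\m H_k\m Q_k\m H_k^H$,
\[
\|\m D_k\|\,\m Q_k=\m Q_k^{1/2}\m D_k\m Q_k^{1/2}\preceq\m I .
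\]
Put $\m B=\m H_k\m H_k^H$. Apply H\"older's inequality to the positive functional $f\mapsto\Tr(\m Bf(\m Y))$, and then the Cauchy--Schwarz inequality. This gives
\[
(\Tr\m B)^3\le\Tr(\m B\m Y^{-1})\bigl(\Tr(\m B\m Y^{1/2})\bigr)^2\le M_k\|\m D_k\|\Tr(\m B^2)\Tr\m Y .
\]
By \eqref{eq:hyp}, $\Tr\m B\asymp N$ and $\Tr\m Y\le xN+(\|\Hb\|^2+N\delta)\sum_kP_k=O(N)$. In both the Gaussian and the free model, the Wick formula gives
\[
\Tr\bigl((\Ht_k\Ht_k^H)^2\bigr)=\|\E\Ht_k\Ht_k^H\|_F^2+\|\E\Ht_k^H\Ht_k\|_F^2\le N(M\delta)^2+M(N\delta)^2=O(N).
\]
The triangle inequality for the $4$-norm then yields $\Tr(\m B^2)=O(N)$. Thus $\|\m D_k\|$ is bounded away from zero, and $\|\m Q_k\|=O(1)$.

Since $q\le K$, Theorem~\ref{th:up} bounds $|\Delta|$ at both maximizers by some $\eta=O(N^{-1/2})$. Therefore
\[
\I(x,\m Q^\diamond)\le\If(x,\m Q^\diamond)+\eta\le\If(x,\m Q^\star)+\eta\le\I(x,\m Q^\star)+2\eta\le\I(x,\m Q^\diamond)+2\eta,
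\]
which proves both statements.

\end{document}
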